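\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\zm}{z_{\min}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Minimal power loss of robust photonic quantum gates with many waveguide segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dividing a directional coupler into segments of different widths protects a dual-rail gate from fabrication errors, but every junction reflects light. Numerical optimization of $N$-segment couplers has suggested an infidelity proportional to $1/N$ and a power loss proportional to $N$. Here, we determine the optimal trade-off analytically, in the same coupled-mode and Fresnel model. The width error is common to all segments, has a bounded range, and may enter nonlinearly. For every single-qubit gate we construct designs whose infidelity falls faster than any power of $N$ while their loss tends to zero. We also prove a lower bound on the loss of every design, however long, under an explicit condition on the coupler's response. With segments no shorter than $\zm$, the least logarithmic loss at infidelity $\delta$ is $\Theta(\zm\ln(1/\delta))$. With $N$ segments and no minimal length it is $\Theta(\ln^2(1/\delta)/N)$. When both constraints are imposed, the bounds agree within a factor $\ln\ln(1/\delta)$. If the errors have a component that is independent from segment to segment, the $1/N$ law is optimal up to logarithms.
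\end{abstract}

\maketitle

\section{Introduction}

A photonic quantum processor needs gates that are both accurate and transparent. In a dual-rail circuit these requirements compete. A deviation in waveguide width changes the unitary of a directional coupler, and the width modulation that corrects it scatters photons backwards.

Composite pulses \cite{Levitt} were brought to couplers by modulating the mode mismatch, since the coupling has no adjustable phase \cite{Kyoseva,Kaplan}. Their dependence on error correlations was analyzed in Ref.~\cite{Threshold}, and they have been used in a fabricated CNOT gate \cite{CNOT}. Cohen, Suchowski and Oz \cite{CSO} optimized couplers with up to $200$ segments. They found numerically that the fidelity obeys $\E[F]\sim1-a/N$ and $\sigma[F]\sim N^{-0.38}$, and that the back-scattering loss grows linearly with $N$.

More recent work gives design rules for broadband power transfer \cite{Tseng}, phase-controlled sequences that compensate several errors to finite order \cite{Tonchev}, criteria for leading-order robustness \cite{Hao}, and lower bounds on the duration of robust control \cite{Zeng}. The closest rigorous result is that of Robin, Augier, Boscain and Sigalotti \cite{Robin}, who extended ensemble controllability \cite{Khaneja} to a qubit with one real control. For resonance frequencies that vary by less than a factor of three, they obtain population inversion with an error that is a power of the duration, and general gates with no rate. None of these works determines how much light a given fidelity must cost.

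Here, we answer this question. Put $\ell=\lceil\ln(1/\delta)\rceil$. Let $e^{-\Lambda_*}$ be the best transmission among couplers with mean infidelity at most $\delta$ and at most $N$ segments, each of length at least $\zm$. Under the assumptions of Sec.~II, we prove that for $N\ge C\ell\ln\ell$
\begin{equation}
c\left(\frac{\ell^2}{N}+\zm\ell\right)\le\Lambda_*\le C\left(\frac{\ell^2\ln\ell}{N}+\zm\ell\right),
\label{main}
\end{equation}
and that the factor $\ln\ell$ can be dropped when $\zm=0$. Both scaling laws of Ref.~\cite{CSO} are thereby improved at once. For example, one family of designs has infidelity $e^{-N^{1/3}}$ and loss $O(N^{-1/3}\ln N)$. At a fixed minimal segment length, infidelity $a/N$ costs a loss of order $\ln N$ in place of $N$.

The lower bound is in the spirit of the Bode--Fano limit \cite{Fano} and of the energy formula for NMR pulses \cite{Epstein}. Those rest on exact sum rules in frequency. Our proof needs no sum rule, so the error may enter both the coupling and the mismatch nonlinearly.

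Section II fixes the model and Section III describes the designs. Section IV derives the scaling laws, and Section V discusses their scope. The longer proofs are in four appendices.

\section{Theoretical background}

\subsection{Dual-rail couplers}

Segment $k$ has length $z_k$ and widths $w_k=(W_{0,k},W_{1,k})\in\mathcal W=[W_{\min},W_{\max}]^2$. With an error $\epsilon$ shared by all segments, the propagator is
\begin{equation}
U(\epsilon)=e^{-iz_NH(w_N,\epsilon)}\cdots e^{-iz_1H(w_1,\epsilon)},\qquad H=\kappa X-\Delta Z .
\end{equation}
Here $X,Y,Z$ are the Pauli matrices, $\kappa(w,\epsilon)$ is the coupling, and $\Delta=[\beta(W_0,\epsilon)-\beta(W_1,\epsilon)]/2$ with $\beta=2\pi n_{\rm eff}/\lambda$. For a width error these functions depend on $W_j+\epsilon$. We write $\Omega=\sqrt{\kappa^2+\Delta^2}$ and $L=\sum_kz_k$.

\subsection{Noise and Power Loss}

The error takes values in a compact interval $I$, on which its probability density is bounded below. An example is a normal law truncated to a range in which the geometry makes sense. For a target $G\in SU(2)$ the fidelity is $F=\frac12|\Tr G^\dagger U|$.

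We use the Fresnel loss model of Ref.~\cite{CSO}, apply it to each rail, and average the logarithms of the two transmissions:
\begin{equation}
\Lambda=-\frac12\sum_{j=0,1}\sum_{k=1}^{N-1}\ln\left[1-\left(\frac{n_{j,k}-n_{j,k+1}}{n_{j,k}+n_{j,k+1}}\right)^2\right],\qquad n_{j,k}=n_{\rm eff}(W_{j,k},\epsilon).
\end{equation}
The lost fraction of the power is $1-e^{-\Lambda}$. As in Ref.~\cite{CSO}, the loss is accounted for separately from the unitary.

\subsection{Assumptions on the Response}

The construction uses only the following assumption.

\textbf{(A)} The functions $\kappa$ and $n_{\rm eff}$ are positive and real analytic near $\mathcal W\times I$. The coupling is symmetric in the two widths, and $\partial_Wn_{\rm eff}>0$. For some interior width $\bar W$, the function $\kappa_0(\epsilon)=\kappa((\bar W,\bar W),\epsilon)$ has $\kappa_0'\ne0$ on $I$.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ and $\Theta(\cdot)$ are positive and depend only on the response functions, the noise law and $G$. Set
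\begin{equation}
v_k=|w_{k+1}-w_k|,\qquad V=\sum_kv_k,\qquad Q=\sum_kv_k^2 .
\end{equation}
By (A) and compactness,
\begin{equation}
cQ\le\Lambda\le CQ\qquad\text{for every }\epsilon\in I.
\label{LQ}
\end{equation}
Our bounds therefore apply equally to the mean loss and to the worst-case loss.

The lower bound on the loss needs a second assumption. We allow the replacement $\epsilon\to-\epsilon$ in it.

\textbf{(B)} There is a closed rectangle $\mathcal D=[x_1,x_2]+i[0,y_0]$ whose base overlaps $I$ in an interval, with the following properties. The functions $\kappa,\Delta,\Omega$ extend smoothly to a neighborhood of $\mathcal W\times\mathcal D$, holomorphically in $\epsilon$. On $\mathcal W\times\mathcal D$ we have $\Omega\ne0$ and $\im\Omega\ge c\im\epsilon$. At some interior point $\epsilon_*$ we have $\im\kappa>|\re\Delta|$ for all $w$.

In particular, the error must move the beat length in the same direction for all allowed widths. Assumption (B) holds in each of the following cases.
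\begin{enumerate}
\item \emph{Any response obeying (A), if the width window around $\bar W$ is narrow enough.} At $w=(\bar W,\bar W)$ we have $\Omega=\kappa_0$ and $\Delta=0$, and $\re\kappa_0'\ge c$ on a thin rectangle. The required inequalities persist for nearby $w$.
\item \emph{Linear response.} Let $\kappa$ and $\Delta$ be affine in $\epsilon$, with $\partial_\epsilon\kappa>0$ and $\partial_\epsilon\Omega>0$ on $\mathcal W\times[x_1,x_2]$. At $\epsilon=x+iy$ we have $\im\Omega^2=y\,\partial_x\Omega^2(x)\ge cy$. Also $\im\kappa=y\,\partial_\epsilon\kappa$ exceeds $|\re\Delta|=|\Delta(x)|$ for large $y$.
\item \emph{Exponential response.} Let $\kappa=k(w)e^{p\epsilon}$ and $\Delta=d(w)e^{q\epsilon}$ with $p,q>0$. If $p\ne q$, take $y_0<\pi/(2\max(p,q))$, so that $\im\Omega^2\ge cy$, and choose $\re\epsilon_*$ where $e^{(q-p)x}$ is small. If $p=q$, take $y_0=3\pi/(4p)$ and $\im\epsilon_*=\pi/(2p)$.
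\end{enumerate}

\section{Low-loss quantum gates from smooth segmented cells}

The design has three stages. A chirped grating first reverses propagation over part of the error range. Weak gratings then turn this reversal into an arbitrary gate. Finally, the parts of the range are joined.

\subsection{Smooth Cells}

A uniform section with widths $(\bar W,\bar W)$ and length $t$ has propagator $K(t)=e^{-i\kappa_0tX}$. A \emph{cell} of amplitude $a$ and length $\tau$ consists of $m$ segments of equal length, with widths
\begin{equation}
(\bar W+ab_j,\ \bar W-ab_j),\qquad b_j=\frac{2\min(j,m+1-j)}{m+1},\qquad j=1,\dots,m .
\end{equation}
Each step has size $O(|a|/m)$. A string of uniform sections and cells with amplitudes $a_k$ therefore has
\begin{equation}
V\le C\sum_k|a_k|,\qquad Q\le\frac Cm\sum_k|a_k| .
\label{cost}
\end{equation}

Let $B(a,\tau)$ be the propagator of a cell. Exchanging the rails gives $B(-a,\tau)=XB(a,\tau)X$. Since $\kappa$ is even in $a$ and the staircase $b(z)$ is symmetric about the center of the cell, first-order perturbation theory gives
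\begin{equation}
\hat B\equiv K(-\tau/2)\,B\,K(-\tau/2)=\Id+iagZ+O(a^2),\qquad g=\partial_W\beta\int_{-\tau/2}^{\tau/2}b(z)\cos(2\kappa_0z)\,dz .
\label{cell}
\end{equation}
We have $0\le b\le1$, and the mean of $b$ is at least $1/2$. For $\kappa_0\tau\le\pi/2$ it follows that
\begin{equation}
g\ge2\,\partial_W\beta\int_{\tau/4}^{\tau/2}\cos(\pi z/\tau)\,dz\ge\tau\,\partial_W\beta/6 .
\label{g}
\end{equation}
As an ordered exponential, $\hat B$ is holomorphic and bounded for small $a$, bounded $\tau$, and $\epsilon$ in a complex neighborhood of $I$. All of these bounds are uniform in $m$. We always work with the exact cell propagator, so the staircase causes no discretization error.

Call a unitary $A(\epsilon)$ \emph{realizable} on a closed interval $I_1\subset I$ if, for all large $\ell$ and all $m\ge1$, there is a string with these properties:
\begin{itemize}
\item it has $O(\ell\ln\ell)$ cells and uniform sections, each at least a constant in length;
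\item $L=O(\ell\ln\ell)$ and $\sum_k|a_k|=O(\ell)$;
\item its propagator is within $O(e^{-\ell})$ of $\pm A$ on $I_1$, in operator norm.
\end{itemize}
The constants may not depend on $m$. Errors of unitaries add, so a product of a fixed number of realizable unitaries is realizable. Call $I_1$ \emph{reversible} if $K(-t)$ is realizable on it whenever $t=\Theta(\ell\ln\ell)$.

\subsection{Reversing the Propagation}

\begin{lemma}\label{rev}
If $\max_{I_1}\kappa_0<3\min_{I_1}\kappa_0$, then $I_1$ is reversible.
\end{lemma}

We use cells of alternating sign, with amplitudes and lengths sampled at spacing $\Theta(1/\ell)$ from
\begin{equation}
a(s)=a_0e^{-\cosh s},\qquad\tau(s)=\frac{\tau_1+\tau_2}{2}+\frac{\tau_2-\tau_1}{2}\tanh s .
\label{chirp}
\end{equation}
This grating exchanges the two supermodes, and two such exchanges reverse a uniform section placed between them. Chirped gratings are known mode converters \cite{Israelsen}, and the echo and the factor of three both appear in Ref.~\cite{Robin}. Appendix~\ref{appA} proves the estimate that controls the loss: accuracy $e^{-\ell}$ with total amplitude $O(\ell)$, uniformly in $m$.

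\subsection{Synthesizing the Gate}

\begin{lemma}\label{syn}
On a reversible interval, every $G\in SU(2)$ is realizable.
\end{lemma}

Between two reversed sections, a weak grating produces a rotation whose dependence on $\epsilon$ is, to first order, a Fourier series in its amplitudes. This is the idea of Fourier synthesis in ensemble control \cite{Khaneja,Owrutsky}. In Appendix~\ref{appB} we absorb all higher orders into the amplitudes by a contraction argument. The number of reversals, which dominate the loss, then stays bounded as the accuracy increases.

\subsection{Extending the Error Range}

The mirror symmetry of the coupler removes the factor of three.

\begin{lemma}\label{glue}
If two intersecting intervals $I_1$ and $I_2$ are reversible, so is their union.
\end{lemma}

\begin{proof}
Exchanging the rails sends a segment propagator $U_k$ to $ZU_k^{-1}Z$. If we also reverse the order of the segments, a string $U$ becomes $\tilde U=ZU^{-1}Z$, exactly and for every $\epsilon$. By Lemma~\ref{syn}, choose strings $P_1$ and $P_2$ that realize $iZ$ on $I_1$ and $I_2$, respectively. The string $A=K(t)P_1K(t)$ also realizes $iZ$ on $I_1$. Consider
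\begin{equation}
AP_2\tilde A\tilde P_2=AP_2ZA^{-1}P_2^{-1}Z .
\end{equation}
Like a group commutator, this equals $\Id$ if either $A=\pm iZ$ or $P_2=\pm iZ$, whatever the other factor is. It is therefore within $O(e^{-\ell})$ of $\Id$ on $I_1\cup I_2$. Deleting the leftmost section $K(t)$ leaves a string that realizes $K(-t)$ there.
\end{proof}

\section{Scaling Results}

\subsection{Mean Fidelity and Variance}

\begin{theorem}\label{up}
Assume (A). For every $G\in SU(2)$ there is a length $z_0>0$ with the following property. For all small $\delta$ and all integers $m\ge1$, some design with segments of length at least $z_0/m$ satisfies
\begin{equation}
\max_{\epsilon\in I}(1-F)\le\delta,\qquad N\le Cm\ell\ln\ell,\qquad L\le C\ell\ln\ell,\qquad V\le C\ell,\qquad\Lambda\le C\ell/m .
\end{equation}
\end{theorem}

\begin{proof}
Divide $I$ into finitely many consecutive closed intervals to which Lemma~\ref{rev} applies. Repeated use of Lemma~\ref{glue} shows that $I$ is reversible, so $G$ is realizable on $I$ by Lemma~\ref{syn}. In $SU(2)$ we have $1-F=\frac12\min_\pm\|U\mp G\|^2$. This is $O(e^{-2\ell})$, and hence at most $\delta$ for small $\delta$. The bounds on $V$ and $\Lambda$ follow from Eqs.~(\ref{LQ}) and (\ref{cost}).
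\end{proof}

Since $F\in[1-\delta,1]$ for every error, both $1-\E[F]$ and $\sigma[F]$ are at most $\delta$. The integer $m$ decides whether additional segments are spent on accuracy or on transparency. Four choices are compared with Ref.~\cite{CSO} below. The entries for our designs are upper bounds.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Design & $1-\E[F]$ & Loss $\Lambda$\\ \hline
Ref.~\cite{CSO} (numerical) & $a/N$ & proportional to $N$\\ \hline
$\delta=a/N$, largest allowed $m$ & $a/N$ & $C\ln^2N\,\ln\ln N/N$\\ \hline
$\ell\approx N^{1/3}$, largest allowed $m$ & $\exp(-N^{1/3})$ & $CN^{-1/3}\ln N$\\ \hline
$m$ proportional to $\ell$ & $\exp(-c\sqrt{N/\ln N})$ & any fixed budget (which sets $c$)\\ \hline
$m=1$ & $\exp(-cN/\ln N)$ & $CN/\ln N$\\ \hline
\end{tabular}
\end{center}

\subsection{Power Loss}

One might hope to avoid the loss by making a very long and gentle device. The next result excludes this.

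\begin{theorem}\label{low}
Assume (A) and (B), and let $G\ne\pm\Id$. For small $\delta$, every design with $\E[F]\ge1-\delta$ has $V\ge c\ell$. If its segments have length at least $\zm$, where $0<\zm\le z_0$, it also has $Q\ge c\zm\ell$. The constants do not depend on $N$, $L$ or $\zm$.
\end{theorem}

The proof is in Appendix~\ref{appC}. At a complex value of the error, one supermode is amplified and the other is damped. A design with little width modulation cannot undo this amplification. A robust design must undo it, because its propagator is nearly constant on a real interval. Harmonic measure makes the comparison quantitative.

Since $V\le CN$ and $V^2\le NQ$, every design with small enough infidelity obeys
\begin{equation}
1-\E[F]\ge\exp\left(-C\min\left\{N,\ \sqrt{N\Lambda},\ \Lambda/\zm\right\}\right).
\label{limit}
\end{equation}

\subsection{Fidelity and Error Correlation}

The fast decay in Theorem~\ref{up} depends on the error being common to the segments. Suppose now that segment $k$ has error $\epsilon+\xi_k$. The $\xi_k$ are identically distributed and independent of each other and of $\epsilon$, with a density bounded below on their range. The ranges of $\epsilon$ and $\xi_k$ are compact intervals whose sum lies in $I$. For equal variances, the correlation matrix is the case $\mu=0$ of the model in Ref.~\cite{CSO}.

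\begin{theorem}\label{corr}
Assume (A), let $\partial_\epsilon\Omega\ne0$ on $\mathcal W\times I$, and let $G\ne\pm\Id$. With no minimal segment length and for large $N$, the infimum $\delta_N$ of the mean infidelity over designs with at most $N$ segments satisfies
\begin{equation}
\frac cN\le\delta_N\le\frac{C(\ln N\,\ln\ln N)^2}{N}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appD}. Independent width errors also create a step of nonzero variance at every junction, so the mean loss is at least $c(N-1)$ for any $N$-segment design. The two scalings reported in Ref.~\cite{CSO} are thus true limits when the noise has an independent component.

\subsection{Fidelity Versus Power Loss}

We return to a common error. Let $\Lambda_*(\delta,N,\zm)$ be the infimum of the mean loss over designs with $\E[F]\ge1-\delta$ and at most $N$ segments, each of length at least $\zm$.

\begin{theorem}\label{trade}
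Assume (A) and (B), and let $G\ne\pm\Id$. For small $\delta$, $0\le\zm\le z_0$ and $N\ge C\ell\ln\ell$, Eq.~(\ref{main}) holds. Moreover,
\begin{equation}
\Lambda_*=\Theta(\zm\ell)\quad\text{if }N\zm\ge z_0\,\ell\ln\ell,\qquad\qquad\Lambda_*=\Theta(\ell^2/N)\quad\text{if }\zm=0 .
\label{sharp}
\end{equation}
For $N<c\ell$ no design reaches infidelity $\delta$.
\end{theorem}

\begin{proof}
The lower bounds and the last statement follow from Eq.~(\ref{limit}). For the upper bound in Eq.~(\ref{main}), apply Theorem~\ref{up} with
\[
m=\min\{\lfloor N/(C\ell\ln\ell)\rfloor,\ \lfloor z_0/\zm\rfloor\}.
\]
This also gives the first case of Eq.~(\ref{sharp}).

For $\zm=0$, start from the design with $m=1$ and infidelity $\delta/2$, which has at most $N/2$ segments. Replace each nonzero step $v_k$ by $\lceil Nv_k/(2V)\rceil$ equal steps. This inserts at most $N/2$ segments, which we make so short that $F$ changes by less than $\delta/2$. The new design has $Q\le2V^2/N\le C\ell^2/N$.
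\end{proof}

At a fixed minimal segment length, the best transmission is therefore a power of the infidelity, $e^{-\Lambda_*}=\delta^{\Theta(\zm)}$. The cost in decibels per digit of fidelity is proportional to $\zm$, and no increase in the number of segments removes it.

\section{Summary and Outlook}

We determined the order of the least Fresnel loss needed to make a segmented coupler robust. The loss is set by the logarithm of the required infidelity and by how finely the width profile can be resolved. Additional segments can lower the loss and the infidelity together. The bounds match up to constants in the two regimes of Eq.~(\ref{sharp}). Between these regimes, and in the smallest feasible $N$, a gap of $\ln\ln(1/\delta)$ remains.

The results are asymptotic statements about the coupled-mode and Fresnel model. We have not optimized the constants or simulated devices, and we do not claim an advantage over numerical designs at $N\le200$. The construction takes the response functions as known and the widths as continuous, so it does not include the $20$~nm width grid of Ref.~\cite{CSO}. The Fresnel model itself is meaningful only for segments longer than the wavelength in the material, which makes the first case of Eq.~(\ref{sharp}) the one relevant to devices.

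Two questions remain besides the logarithmic gap. One is whether geometries with a stationary beat length, which (B) excludes, can evade the loss bound. The other is whether the upper bounds persist with several independent systematic errors.

\begin{thebibliography}{99}
\bibitem{Levitt} M. H. Levitt, Composite pulses, Prog. Nucl. Magn. Reson. Spectrosc. \textbf{18}, 61 (1986).
\bibitem{Kyoseva} E. Kyoseva, H. Greener and H. Suchowski, Detuning-modulated composite pulses for high-fidelity robust quantum control, Phys. Rev. A \textbf{100}, 032333 (2019).
\bibitem{Kaplan} I. Kaplan \emph{et al.}, Segmented composite design of robust single-qubit quantum gates, arXiv:2301.00253.
\bibitem{Threshold} I. Kaplan, H. Suchowski and Y. Oz, Correlation thresholds for effective composite pulse quantum error mitigation, arXiv:2308.08691.
\bibitem{CNOT} J. Piasetzky \emph{et al.}, High fidelity CNOT gates in photonic integrated circuits using composite segmented directional couplers, arXiv:2509.25505.
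\bibitem{CSO} K. Cohen, H. Suchowski and Y. Oz, Robust photonic quantum gates with large number of waveguide segments, arXiv:2404.09298.
\bibitem{Tseng} S.-Y. Tseng, Unified design of short mode-evolution couplers, arXiv:2611.07729.
\bibitem{Tonchev} H. G. Tonchev and N. V. Vitanov, Composite quantum gates simultaneously compensated for multiple errors, arXiv:2604.21594.
\bibitem{Hao} Y. Hao and M. Bukov, Designing robust quantum gates, arXiv:2610.24039.
\bibitem{Zeng} J. Zeng and X.-H. Deng, Fundamental costs of noise-robust quantum control: speed limits and complexity, arXiv:2510.07183.
\bibitem{Robin} R. Robin, N. Augier, U. Boscain and M. Sigalotti, Ensemble qubit controllability with a single control via adiabatic and rotating wave approximations, arXiv:2003.05831.
\bibitem{Khaneja} N. Khaneja and J.-S. Li, Noncommuting vector fields, polynomial approximations and control of inhomogeneous quantum ensembles, arXiv:quant-ph/0510012.
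\bibitem{Fano} R. M. Fano, Theoretical limitations on the broadband matching of arbitrary impedances, J. Franklin Inst. \textbf{249}, 57 (1950).
\bibitem{Epstein} C. L. Epstein, Minimum energy pulse synthesis via the inverse scattering transform, J. Magn. Reson. \textbf{167}, 185 (2004).
\bibitem{Israelsen} S. M. Israelsen and K. Rottwitt, Broadband higher order mode conversion using chirped microbend long period gratings, Opt. Express \textbf{24}, 23969 (2016).
\bibitem{Owrutsky} P. Owrutsky and N. Khaneja, Control of inhomogeneous ensembles on the Bloch sphere, arXiv:1204.0061.
\bibitem{Kato} T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950). For discrete time see A. Tanaka, arXiv:1107.2989.
\bibitem{Neishtadt} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. \textbf{48}, 133 (1984).
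\bibitem{Nenciu} G. Nenciu, Linear adiabatic theory. Exponential estimates, Commun. Math. Phys. \textbf{152}, 479 (1993).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\end{thebibliography}

\appendix

\section{The Chirped Grating}\label{appA}

We prove Lemma~\ref{rev}, using Kato's transport \cite{Kato} and the shrinking-domain iteration of exponential adiabatic theory \cite{Neishtadt,Nenciu}. All estimates are uniform in $\epsilon\in I_1$ and in $m$.

\emph{The gap.} The hypothesis lets us choose $\tau_1,\tau_2>0$ with $\kappa_0\tau_1<\pi/2<\kappa_0\tau_2<3\pi/2$ on $I_1$. With Eq.~(\ref{chirp}), put
\[
M(s)=iXB(a(s),\tau(s))=u_0\Id-i\vec u\cdot\vec\sigma,\qquad x(s)=\kappa_0\tau(s)-\pi/2,
\]
where $\vec\sigma=(X,Y,Z)$. Let $s$ be real. By Eq.~(\ref{cell}), in the eigenbasis of $X$ the diagonal entries of $M$ are $e^{\mp ix}+O(a^2)$, and the others have modulus $|ag|+O(a^2)$. Hence
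\[
|\vec u|\ge\max(|\sin x|,|ag|)-Ca_0^2 .
\]
The angle $x$ stays in a compact subset of $(-\pi,\pi)$, and its limits at $s=\pm\infty$ are nonzero. When $|x|$ is small, $s$ is therefore bounded, so $a\ge ca_0$. In that case $g\ge c$ too, by Eq.~(\ref{g}) and continuity in $\tau$. Otherwise $|\sin x|\ge c$. We fix $a_0$ so small that $|\vec u|\ge\gamma>0$ for all real $s$.

The matrix $M$ is holomorphic and bounded for $|\im s|\le1$. So for some $\rho\le1/2$ we have $\re(\vec u\cdot\vec u)\ge\gamma^2/2$ on $|\im s|\le2\rho$. There the eigenvalues of $M$ differ by at least $\sqrt2\gamma$, and
\[
\Pi=\tfrac12\big(\Id+\vec u\cdot\vec\sigma/\sqrt{\vec u\cdot\vec u}\big)
\]
is a bounded holomorphic spectral projector. Solve $S'=[\Pi',\Pi]S$, with $S(0)$ unitary and its first column in the range of $\Pi(0)$. Then $S^{-1}\Pi S$ is constant, so $S$ diagonalizes $M$. It is unitary on the real axis, and $S^{\pm1}$ is bounded on $|\im s|\le\rho$ by Gronwall's inequality. For a small step $\eta>0$, the matrix
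\[
(\alpha_{ij})=S(s+\eta)^{-1}M(s)S(s)
\]
is thus bounded on this strip, with $|\alpha_{11}-\alpha_{22}|\ge\gamma$ and $\alpha_{12},\alpha_{21}=O(\eta)$.

\emph{An almost invariant state.} Write $\zeta^+(s)=\zeta(s+\eta)$. Define $\zeta_0=0$ and
\begin{equation}
\zeta_{j+1}=\frac{\alpha_{21}-\alpha_{11}(\zeta_j^+-\zeta_j)-\alpha_{12}\zeta_j\zeta_j^+}{\alpha_{11}-\alpha_{22}} .
\label{iter}
\end{equation}
Take $\eta=\rho/[k_0(2\ell+1)]$, with a constant $k_0$ chosen below. Fix a real $s_0$. For $j\le2\ell$, let $D_j$ be the disc about $s_0$ of radius $\rho-jk_0\eta$, and let $d_j=\sup_{D_j}|\zeta_{j+1}-\zeta_j|$. Then $d_0\le\sup_{D_0}|\alpha_{21}|/\gamma=O(\eta)$.

Cauchy's estimate gives $\sup_{D_j}|f^+-f|\le\sup_{D_{j-1}}|f|/(k_0-1)$. As long as the iterates are bounded by $1$, Eq.~(\ref{iter}) therefore yields
\[
d_j\le C\left[(k_0-1)^{-1}+\eta\right]d_{j-1}.
\]
Choose $k_0$ so large that the prefactor is at most $1/e$ and $2d_0\le1$. By induction the iterates are bounded by $2d_0$, and $d_j\le e^{-j}d_0$.

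Put $\zeta=\zeta_{2\ell}$ and $\psi=S\,(1,\zeta)^T$. By Eq.~(\ref{iter}),
\[
\alpha_{21}+\alpha_{22}\zeta-\zeta^+(\alpha_{11}+\alpha_{12}\zeta)=(\alpha_{11}-\alpha_{22})(\zeta_{2\ell+1}-\zeta_{2\ell}).
\]
Hence for every real $s$ we have $\|\psi(s)\|\ge1$ and
\begin{equation}
M(s)\psi(s)=(\alpha_{11}+\alpha_{12}\zeta)\,\psi(s+\eta)+O(e^{-2\ell}).
\label{inv}
\end{equation}

\emph{The ends.} In the strip, $|a(s)|\le a_0\exp(-e^{|\re s|}/4)$. For $|\re s|\ge\ln(4\ell)$ this gives $\Pi=\frac12(\Id\pm X)+O(e^{-\ell})$, with the sign of $\re s$. One unit further out, $\Pi'=O(e^{-\ell})$ by Cauchy's estimate. Let $n=\lceil(\ln(4\ell)+2)/\eta\rceil=O(\ell\ln\ell)$. On the discs $D_0$ about $\pm n\eta$ we get $\alpha_{21}=O(e^{-\ell})$, and so $\zeta(\pm n\eta)=O(e^{-\ell})$. Thus $\psi(\pm n\eta)$ makes an angle $O(e^{-\ell})$ with the eigenline $X=\pm1$.

Let $P$ be the ordered product of $M(k\eta)$ over $-n\le k<n$. Since $XB(a,\tau)X=B(-a,\tau)$, it is up to sign the propagator of $2n$ cells of alternating sign. Their total amplitude is $O(1/\eta)=O(\ell)$. Unitaries preserve angles between lines, so the errors in Eq.~(\ref{inv}) add up to $O(ne^{-2\ell})=O(e^{-\ell})$. Therefore $P$ maps the eigenline $X=-1$ to within $O(e^{-\ell})$ of the eigenline $X=+1$. It is then within $O(e^{-\ell})$ of some $P_0\in SU(2)$ that anticommutes with $X$. Such a matrix has $P_0^2=-\Id$, and
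\[
PK(t)P=-K(-t)+O(e^{-\ell})
\]
for all $t\ge0$. \qed

\section{The Weak Gratings}\label{appB}

We prove Lemma~\ref{syn}. Fix $\tau$ with $\kappa_0\tau<\pi/2$ on $I$. Since $\kappa_0'\ne0$, we may use $\theta=2\kappa_0(\epsilon)\tau$ as the error variable. It ranges over a compact interval $J\subset(0,\pi)$. By Eq.~(\ref{g}) there is a small $d>0$ such that $\hat B(a,\theta)$, $g$ and $1/g$ are holomorphic and bounded within distance $4d$ of $J$, uniformly in $m$.

A string of cells of length $\tau$ and amplitudes $a_{-n},\dots,a_n$ has propagator $K(t)TK(t)$, where $t=(n+\frac12)\tau$ and
\begin{equation}
T=\prod_ke^{ik\theta X/2}\,\hat B(a_k,\theta)\,e^{-ik\theta X/2},
\label{T}
\end{equation}
with larger $k$ on the left. The part of $T$ linear in the amplitudes is $ig\sum_ka_k(Z\cos k\theta+Y\sin k\theta)$. If $n=\Theta(\ell\ln\ell)$ and $\sum_k|a_k|$ is small, two reversed sections make $T$ realizable. It remains to approximate $G$ by a fixed number of such factors.

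\emph{A periodic substitute for the response.} Choose smooth real $2\pi$-periodic functions $\phi_0$ and $\chi_0$ as follows. Within distance $d$ of $J$, $\phi_0(\theta)=\theta$ and $\chi_0=1$. Within distance $d$ of $-J$, $\chi_0=0$. All values of $\phi_0$ lie within $2d$ of $J$.

Put $r=d/\ln(4\ell)$. Let $\phi$ and $\chi$ be the convolutions of $\phi_0$ and $\chi_0$ with the normalized kernel proportional to $e^{-\cosh(\theta/r)}$. The kernel is even, and its mass and first absolute moment outside $[-d,d]$ are $O(e^{-\ell})$. Hence, for $\theta\in J$,
\begin{equation}
\phi(\theta)=\theta+O(e^{-\ell}),\qquad\chi(\theta)=1+O(e^{-\ell}),\qquad\chi(-\theta)=O(e^{-\ell}).
\label{cut}
\end{equation}
The kernel has bounded $L^1$ norm on each horizontal line with $|\im\theta|\le r$. So $\phi$, $\chi$ and their first two derivatives are holomorphic and bounded on this strip, uniformly in $\ell$. For large $\ell$, $\phi$ maps the strip to within $3d$ of $J$.

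Let $\mathcal A$ be the Banach algebra of series $f=\sum_kf_ke^{ik\theta}$ with norm $\|f\|=\sum_k|f_k|e^{r|k|}$, and use the same definition for matrices. A periodic holomorphic function with two bounded derivatives on the strip has $|f_k|\le Ce^{-r|k|}/(1+k^2)$. Therefore $\chi$, $\tilde g=g\circ\phi$ and $1/\tilde g$ have norm $O(1)$, and
\[
\hat B(a,\phi(\theta))=\Id+ia\tilde gZ+O(|a|^2)\qquad\text{in }\mathcal A .
\]
Define $\tilde T$ by Eq.~(\ref{T}), with $\hat B(a_k,\phi(\theta))$ in place of $\hat B(a_k,\theta)$ and with $k$ running over all integers. The conjugation in the $k$th factor costs a factor of at most $Ce^{r|k|}$ in norm. If $\|a\|=\sum_k|a_k|e^{r|k|}$ is small, the product converges in $\mathcal A$, is holomorphic in the sequence $a$, and satisfies
\begin{equation}
\tilde T(a)=\Id+i\tilde g\sum_ka_k(Z\cos k\theta+Y\sin k\theta)+O(\|a\|^2).
\label{lin}
\end{equation}

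\emph{Approximate rotations.} For $x\in\mathcal A$, set $h=\chi x/\tilde g$ and $x^\pm(\theta)=h(\theta)\pm h(-\theta)$. Write
\[
x^+=\sum_ka_k^Z\cos k\theta,\qquad x^-=\sum_ka_k^Y\sin k\theta,
\]
with $a^Z$ even in $k$ and $a^Y$ odd. These sequences are linear in $x$, have norm $O(\|x\|)$, and are real when $x$ is real on the real axis. For a large integer $p$, Eq.~(\ref{lin}) gives
\[
T_Z(x)\equiv\tilde T(a^Z/p)^p=e^{i\tilde gx^+Z}+O(1/p),\qquad T_Y(x)\equiv\tilde T(a^Y/p)^p=e^{i\tilde gx^-Y}+O(1/p).
\]
The estimates hold on bounded subsets of $\mathcal A$, uniformly in $\ell$ and $m$. By Eq.~(\ref{cut}), $\tilde gx^\pm=x+O(e^{-\ell})$ on $J$.

\emph{Removing the remainder.} Let $R(\alpha)=e^{i\alpha_1Y}e^{i\alpha_2Z}e^{i\alpha_3Y}$. The gates with $\sin2\alpha_2\ne0$ form an open dense subset of $SU(2)$, so every gate is a product of two of them. We may thus assume that $G=R(\alpha)$ is such a gate. The Euler angles are local coordinates there. The inverse function theorem gives a convergent power series $\Psi$ in the entries of $A-\Id$, with $\Psi(\Id)=0$, such that
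\[
R(\alpha+\Psi(A))\,A=G
\]
for all $A\in SL(2,\mathbb C)$ near $\Id$. It takes real values on $SU(2)$.

For $y$ in the unit ball of $\mathcal A^3$, put $x=\alpha+y$ and
\[
\Gamma(y)=T_Y(x_1)T_Z(x_2)T_Y(x_3),\qquad A(y)=R(\tilde gx_1^-,\tilde gx_2^+,\tilde gx_3^-)^{-1}\,\Gamma(y).
\]
Then $\det A(y)=1$ and $A(y)=\Id+O(1/p)$. The map $y\mapsto\Psi(A(y))$ is holomorphic and of size $O(1/p)$ on the unit ball. By Cauchy's estimate, it is a contraction of the closed ball of radius $1/2$ once $p$ exceeds a constant independent of $\ell$ and $m$. Fix such a $p$, large enough also to keep all widths in $\mathcal W$. The map preserves real functions, so its fixed point is real. At the fixed point $R(x)A(y)=G$, and hence $\Gamma(y)=G+O(e^{-\ell})$ on $J$.

Finally we return to physical cells. On $J$, replacing $\phi(\theta)$ by $\theta$ changes each product by $O(e^{-\ell}\sum_k|a_k|)$. Discarding the cells with $|k|>n=\lceil\ell/r\rceil=\Theta(\ell\ln\ell)$ changes it by $O(e^{-rn})=O(e^{-\ell})$. So $G$ is within $O(e^{-\ell})$ of a product of $3p$ realizable factors. \qed

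\section{The Loss Bound}\label{appC}

We prove Theorem~\ref{low}. Put $\Xi=\min(V,Q/\zm)$, with $\Xi=V$ if there is no minimal length. We must show that $\Xi\ge c\ell$. Write $y=\im\epsilon$.

\emph{The supermode frame.} On the simply connected set $\mathcal W\times\mathcal D$, define $\vartheta$ by $e^{i\vartheta}=(\kappa+i\Delta)/\Omega$. It is real when $y=0$, and $H=\Omega\,e^{-i\vartheta Y/2}Xe^{i\vartheta Y/2}$. Set $t_k=(\vartheta_{k+1}-\vartheta_k)/2$ and $\Phi=\sum_k\Omega_kz_k$. In the eigenbasis of $X$,
\begin{equation}
e^{i\Phi}U=e^{-i\vartheta_NY/2}\,D_NJ_{N-1}D_{N-1}\cdots J_1D_1\,e^{i\vartheta_1Y/2},\qquad J_k=e^{it_kY},\quad D_k=\operatorname{diag}(1,e^{2i\Omega_kz_k}).
\end{equation}
Smoothness gives $|t_k|\le Cv_k$ and $|\im t_k|\le Cyv_k$. By (B), $|e^{2i\Omega_kz_k}|\le q\equiv e^{-cy\zm}$.

\emph{An upper bound on $\mathcal D$.} We have $\|J_kD_k\|\le e^{|\im t_k|}\le e^{Cv_k}$, and the norm is $1$ when $y=0$. For $y>0$ and $\zm>0$ there is a second estimate. Put $s=2\im t_k$, so that $J_k^\dagger J_k=e^{-sY}$. For a unit vector $\varphi$ whose second component has modulus $b$,
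\[
\|J_kD_k\varphi\|^2\le\cosh s-(1-q^2)b^2+2b|\sinh s|\le\cosh s+\frac{\sinh^2s}{1-q^2}\le1+\frac{Cv_k^2}{\zm}.
\]
The last step uses $1-q^2\ge cy\zm$. Multiplying over $k$ gives
\begin{equation}
\|e^{i\Phi}U\|\le Ce^{C\Xi}\qquad\text{on }\mathcal D.
\label{ub}
\end{equation}

\emph{A lower bound at $\epsilon_*$.} Let $\nu=\min_w(\im\kappa-|\re\Delta|)>0$ at $\epsilon_*$. Every solution of $i\psi'=H\psi$ satisfies
\begin{equation}
\frac{d}{dz}\psi^\dagger X\psi=2\,\psi^\dagger(\im\kappa+Y\re\Delta)\psi\ge2\nu\|\psi\|^2 .
\label{cone}
\end{equation}
The cone $\psi^\dagger X\psi\ge0$ is therefore invariant. Starting from the eigenvector $X=+1$, we also get $\|U(\epsilon_*)\|\ge e^{\nu L}$.

Apply Eq.~(\ref{cone}) to the eigenvectors $e_\pm=e^{-i\vartheta Y/2}|\pm\rangle$ of $H$, where $X|\pm\rangle=\pm|\pm\rangle$. It gives $\pm e_\pm^\dagger Xe_\pm\ge\nu\|e_\pm\|^2/\im\Omega$. Thus $e_+$ lies in the cone and $e_-$ lies uniformly outside it. Every vector $ae_++be_-$ in the cone consequently has $|b|\le C|a|$.

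Launch $e_+$ into the first segment, and follow its coefficients $(a,b)$ under the matrices $D_k$ and $J_k$. The coefficient $a$ changes only at junctions. Let $\zeta_k$ and $\zeta_k'$ be the values of $b/a$ just before and just after junction $k$. Both are bounded, since the solution stays in the cone. At the junction $a'=a\cos t_k-b\sin t_k$ and $b'=a\sin t_k+b\cos t_k$, so
\[
a/a'=\cos t_k+\zeta_k'\sin t_k,\qquad\zeta_k'-\zeta_k=(1+\zeta_k^2)(a/a')\sin t_k .
\]
The first identity gives $\ln|a/a'|\le C(v_k^2+v_k|\zeta_k'|)$. The second gives $|\zeta_k'|\le q|\zeta_{k-1}'|+Cv_k$, with $\zeta_0'=0$. By Young's convolution inequality,
\[
\sum_kv_k|\zeta_k'|\le CQ/(1-q)\le CQ/\zm .
\]
The same sum is at most $CV$, and $Q\le C\Xi$. The final value of $|a|$ is thus at least $e^{-C\Xi}$, and
\begin{equation}
\|e^{i\Phi}U\|\ge ce^{-C\Xi}\qquad\text{at }\epsilon_*.
\label{lb}
\end{equation}

\emph{Comparison.} Write $G^\dagger U=u\Id+\mathcal M$ with $\mathcal M$ traceless. On $I$, $\|\mathcal M\|^2=1-F^2$. Everywhere, $u^2+\det\mathcal M=1$, so $\|U\|\le\|\mathcal M\|+\sqrt{1+\|\mathcal M\|^2}$. Equivalently,
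\[
\|\mathcal M\|\ge\tfrac12\big(\|U\|-\|U\|^{-1}\big).
\]
On $I$ we also have $F\le\frac12|\Tr G|+CL$. Since $G\ne\pm\Id$, a small infidelity forces $L\ge L_0$ for a constant $L_0>0$. Then $\|U(\epsilon_*)\|\ge e^{\nu L_0}$, and so $\|\mathcal M\|\ge c\|U\|$ at $\epsilon_*$.

Let $f=e^{i\Phi}\mathcal M$. By Eqs.~(\ref{ub}) and (\ref{lb}), $\|f\|\le Ce^{C\Xi}$ on $\mathcal D$ and $\|f(\epsilon_*)\|\ge ce^{-C\Xi}$. The function $\ln\|f\|$ is subharmonic, so its value at $\epsilon_*$ is at most its boundary average against the harmonic measure $\omega$ of $\mathcal D$ seen from $\epsilon_*$ \cite{Ransford}.

Let $I'$ be the overlap of $I$ with the base of $\mathcal D$, and let $\omega_0=\omega(I')>0$. On $I'$ the density of $\omega$ is at most the Poisson kernel of the half-plane, and hence at most a constant times the noise density. Also $|e^{i\Phi}|=1$ there. Therefore $\int_{I'}\|f\|^2d\omega\le C\,\E[1-F^2]\le C\delta$. Jensen's inequality on $I'$ and the upper bound on the rest of the boundary give
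\[
-C-C\Xi\le\ln\|f(\epsilon_*)\|\le\frac{\omega_0}{2}\ln\delta+C+C\Xi .
\]
For small $\delta$ this is $\Xi\ge c\ell$. \qed

\section{Independent Segment Errors}\label{appD}

We prove Theorem~\ref{corr}.

\emph{Upper bound.} The averaged Hamiltonian $\bar H(w,\epsilon)=\E_\xi H(w,\epsilon+\xi)$ satisfies (A) on the range of $\epsilon$. Apply Theorem~\ref{up} to it with $\delta=1/N$ and $m=\lfloor cN/(\ell\ln\ell)\rfloor$, and call the propagator $\bar U$. Cut the uniform sections so that all segments have length $O(1/m)$. For small $c$ there are at most $N$ segments.

The matrices $\E_\xi e^{-iz_kH}$ and $e^{-iz_k\bar H}$ have norm at most $1$ and differ by $O(z_k^2)$. By independence,
\[
\|\E_\xi U-\bar U\|\le C\sum_kz_k^2\le CL/m\le C(\ell\ln\ell)^2/N .
\]
The bound follows from $\E_\xi F\ge\frac12|\Tr G^\dagger\E_\xi U|$.

\emph{Lower bound.} Condition on $\epsilon$, and let $\delta'$ be the conditional mean infidelity. It suffices to prove $\delta'\ge c/N$. We may assume that $\delta'\le1/64$, and that it is small enough to force $L\ge L_0$ as in Appendix~\ref{appC}.

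Let $O_k$, $O$ and $O_G$ be the Bloch rotations of segment $k$, of the device and of the target. Put $\bar O_k=\E O_k$ and $A_k=\bar O_k\cdots\bar O_1$, with $A_0=\Id$, so that $A_N=\E O$. In the Frobenius norm $\|O-O_G\|^2=8(1-F^2)$. Hence
\[
\big(3-\|A_N\|^2\big)+\|A_N-O_G\|^2=\E\|O-O_G\|^2\le16\delta'.
\]
The least singular value of $A_N$ is thus at least $1/2$. The same holds for every $A_k$, since the $\bar O_k$ are contractions. Therefore
\[
\|A_{k-1}\|^2-\|A_k\|^2=\E\|(O_k-\bar O_k)A_{k-1}\|^2\ge\tfrac14\E\|O_k-\bar O_k\|^2\ge2\operatorname{Var}|\sin\Omega_kz_k| .
\]
The last step holds because $\|O_k-\Id\|=2\sqrt2\,|\sin\Omega_kz_k|$ is a $1$-Lipschitz function of $O_k$.

The variable $\Omega_k$ has a density bounded below on an interval of fixed length, inside a fixed compact subset of $(0,\infty)$. It follows that $\operatorname{Var}|\sin\Omega_kz|\ge c\min(z^2,L_0^2)$. For small $z$, the function has slope at least $z/2$ in $\Omega_k$. For large $z$, full periods fill at least half of the interval. For $z$ in between, the bound follows by compactness.

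Summing over $k$ and using the Cauchy--Schwarz inequality gives
\[
16\delta'\ge3-\|A_N\|^2\ge c\sum_k\min(z_k^2,L_0^2)\ge cL_0^2/N .
\]
This completes the proof. \qed

\end{document}
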